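\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}
\usepackage{fullpage}

\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\theoremstyle{definition}
\newtheorem{rk}[subsection]{Remark}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{ex}[subsection]{Example}
\newtheorem*{question}{Question}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\af}{\mathfrak{a}}
\newcommand{\MM}{\mathfrak{M}}
\newcommand{\yb}{\mathbf{y}}
\newcommand{\zb}{\mathbf{z}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\ann}{ann}
\DeclareMathOperator{\Ass}{Ass}

\begin{document}

\title[Blowing-up algebras and finite projective dimension]{Cohen--Macaulay blowing-up algebras of ideals of finite projective dimension}
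\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Rees algebra of an ideal, or the symmetric algebra of a module, may be Cohen--Macaulay although the base ring is not. We give a negative answer to the question whether finite projective dimension rules this out, and we determine all the local rings over which it happens. In particular, a local ring has an ideal of finite projective dimension with Cohen--Macaulay Rees algebra if and only if it satisfies Serre's condition $(S_2)$ and is a quotient of a Cohen--Macaulay local ring. The ideal is generated by the maximal minors of a Toeplitz matrix of parameters. The proof consists in building a Cohen--Macaulay symmetric algebra and then removing its torsion.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Comparing the Cohen--Macaulay property of a ring with that of its blowing-up algebras is an old theme in commutative algebra (see \cite{Vas94} for an account). Let $(R,\mm)$ be a Noetherian local ring of dimension $d$, let $I$ be an ideal and let $E$ be a finitely generated $R$-module. The algebras in question are the \emph{Rees algebra} and the \emph{symmetric algebra}
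$$R[It]=\bigoplus_{n\geq 0} I^nt^n, \qquad \Sym(E)=\bigoplus_{n\geq 0}\Sym^n(E).$$
Both have $R$ as a retract, but their Cohen--Macaulayness does not descend to $R$. An example appears in \cite{HR74}, and Goto and Shimoda \cite{GS80} obtained many others from parameter ideals of Buchsbaum rings of depth one. The ideals in these examples have infinite projective dimension, which leads to the following descent problem.

\begin{question}
Assume that $I$ (resp.~$E$) has finite projective dimension and that $R[It]$ (resp.~$\Sym(E)$) is Cohen--Macaulay. Is $R$ Cohen--Macaulay?
\end{question}

As far as we know, this question comes from the work of Vasconcelos and his collaborators; see \cite{Vas94,MNV95} for this circle of problems. We have not been able to trace its first formulation, so we treat it for ideals, for modules and for prime ideals. There is some evidence for a positive answer. If $I$ is $\mm$-primary, then $R$ is Cohen--Macaulay by the New Intersection Theorem \cite{Rob87}. If $E$ has projective dimension one and $\Sym(E)$ is torsion-free, then $\Sym(E)$ is defined by a regular sequence \cite{Avr81} and the answer is again positive. In a related direction, Johnson \cite{Joh01} showed that the Cohen--Macaulayness of $\Sym(E)$ descends to the quotients of $R$ by the row ideals of extremal height of a minimal presentation matrix.

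\medskip

Without any condition on the projective dimension, the existence of Cohen--Macaulay Rees algebras was settled by Kawasaki \cite{Kaw02}: a local ring of positive dimension has an ideal of positive height with Cohen--Macaulay Rees algebra if and only if its completion is unmixed and its formal fibers are Cohen--Macaulay. His ideal is a product of ideals generated by parts of a p-standard system of parameters, a notion due to N.~T.~Cuong \cite{Cuo95}. We refer to \cite{CC17,Ces21,Mac26} for later work on Macaulayfication. Kawasaki's construction gives no control on the projective dimension of the ideal.

In this paper we show that the answer to the question is negative, and that finite projective dimension imposes on $R$ only the restriction that comes from the Auslander--Buchsbaum formula.

\begin{thm}\label{thm:intro1}
Let $R$ be a Noetherian local ring of dimension $d\geq 2$. The following are equivalent:
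\begin{itemize}
\item[(a)] $R$ is a quotient of a Cohen--Macaulay local ring and satisfies $(S_2)$;
\item[(b)] there is an ideal $I$ of finite projective dimension such that $R[It]$ is Cohen--Macaulay;
\item[(c)] there is an ideal $J$ of finite projective dimension such that $\Sym(J)$ is Cohen--Macaulay.
\end{itemize}
If these conditions hold, then $I$ and $J$ can be chosen perfect of grade two, with $d$ and $d+1$ generators respectively.
\end{thm}

Thus the local ring at any non-Cohen--Macaulay point of a normal variety is a counterexample. The ideals are explicit. For instance, if $d=3$ then
$$I=(y_1^2,\ y_1y_2,\ y_2^2-y_1y_3)$$
for a suitable system of parameters $y_1,y_2,y_3$. For modules the condition $(S_2)$ is replaced by unmixedness, and for prime ideals by $(S_3)$. Here $R$ is called \emph{unmixed} if $\dim R/\pp=d$ for all $\pp\in\Ass R$, and we write $R(Z)=R[Z]_{\mm R[Z]}$ for a finite set $Z$ of indeterminates.

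\begin{thm}\label{thm:intro2}
A Noetherian local ring $R$ of dimension $d\geq 1$ has a finitely generated module $E$ of finite projective dimension with Cohen--Macaulay symmetric algebra if and only if $R$ is unmixed and is a quotient of a Cohen--Macaulay local ring. In this case $E$ can be chosen of projective dimension one.
\end{thm}

\begin{thm}\label{thm:intro3}
Let $R$ be a local domain of dimension $d\geq 3$ which is a quotient of a Cohen--Macaulay local ring. Then $R$ satisfies $(S_3)$ if and only if, for some $Z$, the ring $R(Z)$ has a prime ideal of finite projective dimension with Cohen--Macaulay Rees algebra. In this case the prime ideal can be chosen perfect of grade two.
\end{thm}

There is no assumption on the characteristic or on the residue field. Like Kawasaki, we start from a p-standard system of parameters $y_1,\ldots,y_d$ and the ideals $(y_1,\ldots,y_k)$. Instead of blowing up a product of these ideals, we divide by one generic element of each. Generic elements are a familiar tool \cite{Hoc73,HU88}. The new point is that the resulting symmetric algebra is always Cohen--Macaulay, although its equations need not form a regular sequence. We do not use Kawasaki's theorem, and we obtain a short proof of the existence of Cohen--Macaulay Rees algebras along the way.

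\medskip

Section \ref{sec:prem} collects the facts we need and proves that the conditions on $R$ in the three theorems are necessary (Proposition \ref{prop:nec}). In Section \ref{sec:generic} we prove that the generic symmetric algebra is Cohen--Macaulay (Theorem \ref{thm:generic}). In Section \ref{sec:torsion} we specialize it and remove its torsion (Proposition \ref{prop:torsion}). Section \ref{sec:det} contains the construction of the ideals and the proofs of the three theorems, followed by a comparison with earlier results and some examples.

\section{Preliminaries on blowing-up algebras and parameters}\label{sec:prem}

All rings are commutative and Noetherian. Let $A=\oplus_{n\geq 0}A_n$ be a graded ring with $A_0$ local. We always denote by $\MM$ the homogeneous maximal ideal of such a ring. One has $\dim A=\dim A_\MM$, the associated primes of $A$ are homogeneous, and $A$ is Cohen--Macaulay if and only if $A_\MM$ is (see \cite[\S 1.5 and Exercise 2.1.27]{BH}).

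\subsection{Regular sequences}
In a local ring, a permutation of a regular sequence is regular, and so is any sequence of the same length that generates the same ideal. The next criterion is due to Eisenbud, Herrmann and Vogel \cite{EHV77}.

\begin{lem}\label{lem:EHV}
Let $\zb=z_1,\ldots,z_n$ be elements of the maximal ideal of a local ring $A$. If $\zb$ is a regular sequence in $A_Q$ for every $Q\in\Ass A/(\zb)$, then it is a regular sequence in $A$.
\end{lem}
\begin{proof}
Let $K$ be the kernel of the canonical map $(A/(\zb))[X_1,\ldots,X_n]\rightarrow \mathrm{gr}_{(\zb)}(A)$. It is a submodule of a free $A/(\zb)$-module, and $K_Q=0$ for all $Q\in\Ass A/(\zb)$ by \cite[Theorem 16.2]{Mat}. Hence $K=0$. So $\zb$ is quasi-regular, and it is regular by \cite[Theorem 16.3]{Mat}.
\end{proof}

\begin{lem}\label{lem:serre}
Assume that $R$ is a quotient of a Cohen--Macaulay local ring and satisfies $(S_n)$, with $2\leq n\leq d$. Then $R$ is unmixed, and the first $n$ elements of any system of parameters form a regular sequence.
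\end{lem}
\begin{proof}
The ring $R$ has no embedded prime. It is catenary and satisfies $(S_2)$, so it is equidimensional \cite[5.10.9]{EGA}. It follows that $n$ parameters generate an ideal of height $n$, and this ideal has grade $n$ by $(S_n)$.
\end{proof}

\subsection{Symmetric and Rees algebras}\label{subsec:sym}
If $E$ is the cokernel of a matrix $(a_{ik})$ with $n$ rows, then $\Sym(E)$ is the quotient of $R[U]=R[U_1,\ldots,U_n]$ by the linear forms $\sum_i a_{ik}U_i$ attached to the columns.

Let $\Psi$ be an $n\times(n-1)$ matrix with entries in $\mm$, where $n\geq 2$. Let $\Delta_i$ be the signed minor obtained by deleting the $i$-th row, and set $I=(\Delta_1,\ldots,\Delta_n)$. There is a surjection
\begin{equation}\label{eq:pi}
\pi:\Sym(\coker\Psi)\rightarrow R[It],\qquad U_i\mapsto \Delta_it.
\end{equation}
It becomes an isomorphism after inverting any $\Delta_i$, because $\coker\Psi$ then becomes free on its $i$-th generator. If $I$ has grade at least two, the Hilbert--Burch theorem \cite[\S 1.4]{BH} shows that $\Psi$ is injective, that $\coker\Psi\simeq I$ and that $I$ is perfect of grade two.

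The following proposition gives one implication in each of our theorems.

\begin{prop}\label{prop:nec}
Let $I$ be an ideal and $E$ a finitely generated module, both of finite projective dimension.
\begin{itemize}
\item[i)] If $R[It]$ or $\Sym(I)$ is Cohen--Macaulay, then $R$ satisfies $(S_2)$. If moreover $I$ is prime, then $R$ satisfies $(S_3)$.
\item[ii)] If $\Sym(E)$ is Cohen--Macaulay, then $R$ is unmixed.
\end{itemize}
In both cases $R$ is a quotient of a Cohen--Macaulay local ring.
\end{prop}
\begin{proof}
Let $A$ be the algebra which is assumed to be Cohen--Macaulay. The last assertion holds because $R$ is a quotient of $A_\MM$.

To prove i), let $\pp$ be a prime such that $R_\pp$ is not Cohen--Macaulay. Then $I_\pp$ is not free, for otherwise $A\otimes_RR_\pp$ would be a polynomial ring over $R_\pp$ in at most one variable. Hence $I\subset\pp$ and $\pd (R/I)_\pp\geq 2$, so that
$$\depth R_\pp\geq 2+\depth (R/I)_\pp$$
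by the Auslander--Buchsbaum formula. This gives $(S_2)$. If $I$ is prime, then the localization of $R$ at $I$ is regular. So $\pp\neq I$ and $\depth(R/I)_\pp\geq 1$, which gives $(S_3)$.

To prove ii), let $e$ be the Euler characteristic of a finite free resolution of $E$ and let $\pp\in\Ass R$. Then $E_\pp$ is free of rank $e$, so $A\otimes_RR_\pp=R_\pp[X_1,\ldots,X_e]$. Therefore $R_\pp$ is Cohen--Macaulay and $\pp$ is minimal. The ideal $\pp R_\pp[X]$ contracts to a minimal prime $Q$ of $A$. Since $R$ is universally catenary, the dimension formula \cite[Theorem 15.6]{Mat} gives $\dim (A/Q)_\MM=\dim R/\pp+e$. As $A_\MM$ is equidimensional, $\dim R/\pp$ does not depend on $\pp$.
\end{proof}

\subsection{p-standard systems of parameters}
Set $\af(R)=\prod_{i=0}^{d-1}\ann H^i_\mm(R)$.

\begin{definition}
A system of parameters $\yb=y_1,\ldots,y_d$ of $R$ is \emph{p-standard} if, for $k=1,\ldots,d$, the class of $y_k$ belongs to $\af(R/(y_1,\ldots,y_{k-1}))$.
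\end{definition}

This is the definition of \cite{Cuo95}, with the parameters listed in the reverse order. If $\yb$ is p-standard in $R$, then $y_2,\ldots,y_d$ is p-standard in $R/(y_1)$. Moreover $\yb$ remains p-standard in $R(Z)$, by flat base change for local cohomology. We rely on two known results.
\begin{itemize}
\item[(P1)] A quotient of a Cohen--Macaulay local ring has a p-standard system of parameters \cite[Theorem 1.3]{CC17}.
\item[(P2)] For every system of parameters $z_1,\ldots,z_d$ of $R$ and every $i$, the ideal $\af(R)$ annihilates $((z_1,\ldots,z_{i-1}):z_i)/(z_1,\ldots,z_{i-1})$. This is due to Schenzel \cite{Sch82}; see also \cite[Corollary 8.1.4]{BH}.
\end{itemize}

\begin{lem}\label{lem:squares}
Let $\yb$ be p-standard, with $d\geq 1$, and set $M=R/(y_2^2,\ldots,y_d^2)$.
\begin{itemize}
\item[i)] If a prime $\pp$ contains $y_2,\ldots,y_d$ but not $y_1$, then $y_2^2,\ldots,y_d^2$ is a regular sequence in $R_\pp$.
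\item[ii)] One has $0:_My_1^2=0:_My_1$.
\end{itemize}
\end{lem}
\begin{proof}
Since $y_1\in\af(R)$, both claims follow from (P2) applied to the system of parameters $y_2^2,\ldots,y_d^2,y_1^2$.
\end{proof}

\subsection*{Assumption}
\emph{In the constructions that follow, $\yb=y_1,\ldots,y_d$ is a p-standard system of parameters of $R$.} We do not assume that $R$ is unmixed unless we say so.

\section{Cohen--Macaulayness of a generic symmetric algebra}\label{sec:generic}

Let $P=R[T_{kj} : 1\leq j\leq k\leq d]$, a polynomial ring in $N=d(d+1)/2$ variables. We set
$$\ell_k=T_{k1}y_1+\cdots+T_{kk}y_k,\qquad B=B(R,\yb)=P/(\ell_1,\ldots,\ell_d).$$
Thus $B$ is the symmetric algebra of $\oplus_{k=1}^d R^k/R(y_1,\ldots,y_k)$. Let $\theta$ be the sequence formed by the $N$ elements
$$T_{kj}\quad (j<k),\qquad T_{kk}-y_k\quad (1\leq k\leq d).$$
They lie in $\MM$, and $B/(\theta)=R/(y_1^2,\ldots,y_d^2)$ is an Artinian local ring. Our goal is to show that $\theta$ is regular. We first deal with the element $T_{11}-y_1$.

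\begin{lem}\label{lem:nzd}
Let $M$ be a ring and let $y\in M$ be such that $0:y^2=0:y$. Then $T-y$ is a nonzerodivisor in $C=M[T]/(yT)$.
\end{lem}
\begin{proof}
We have $C=M\oplus\bigoplus_{n\geq 1}(M/yM)T^n$. Write an element of $C$ as $a+g$, with $a\in M$ and $g\in TC$. Then
$$(T-y)(a+g)=-ya+aT+gT,$$
and the three terms lie in degrees $0$, $1$ and at least $2$. If the sum vanishes, then $ya=0$, $a\in yM$ and $g=0$. Writing $a=yb$ we get $y^2b=0$, and hence $a=yb=0$.
\end{proof}

\begin{thm}\label{thm:generic}
The sequence $\theta$ is regular in $B_\MM$. In particular, $B$ is Cohen--Macaulay of dimension $N$.
\end{thm}
\begin{proof}
We argue by induction on $d$, the case $d=0$ being trivial. Let $d\geq 1$, set $T=T_{11}$ and let $\theta'$ be the sequence $\theta$ with $T-y_1$ removed. Then
$$B/(\theta')=M[T]/(y_1T),\qquad M=R/(y_2^2,\ldots,y_d^2).$$
By Lemma \ref{lem:squares}, ii) and Lemma \ref{lem:nzd}, $T-y_1$ is a nonzerodivisor in this ring. So it is enough to prove that $\theta'$ is regular in $B_\MM$. By Lemma \ref{lem:EHV}, this can be checked in $B_Q$, where $Q\subset \MM$ is an associated prime of $B/(\theta')$. As $T-y_1\notin Q$, we have $T\notin Q$ or $y_1\notin Q$.

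Assume that $T\notin Q$. Let $\overline{B}=B(R/(y_1),(y_2,\ldots,y_d))$, written in the variables $T_{kj}$ with $2\leq j\leq k\leq d$. Let $\overline{\theta}$ and $\overline{\MM}$ be its corresponding sequence and homogeneous maximal ideal. Once $T$ is inverted, the equation $\ell_1=0$ reads $y_1=0$, so that
$$B_T=\overline{B}[T,T^{-1},T_{21},\ldots,T_{d1}].$$
Up to order, $\theta'$ consists of the variables $T_{21},\ldots,T_{d1}$ followed by $\overline{\theta}$. The prime $QB_T$ contracts to $\overline{\MM}$, the only prime of $\overline{B}$ that contains $\overline{\theta}$. The variables $T_{21},\ldots,T_{d1}$ form a regular sequence in $B_Q$, and the quotient is a flat local extension of $\overline{B}_{\overline{\MM}}$. By induction $\overline{\theta}$ is regular in this quotient. Hence $\theta'$ is regular in $B_Q$.

Assume now that $y_1\notin Q$, so that $T\in Q$. View $Q$ as a prime of $P$ and set $\pp=Q\cap R$. The sequence $\theta'$ is regular in $P$, with quotient $R[T]$. In this quotient $\ell_1,\ldots,\ell_d$ become
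$$y_1T,\ y_2^2,\ \ldots,\ y_d^2.$$
In $P_Q/(\theta')$, the first of these elements is a nonzerodivisor with quotient $R_\pp$. The others form a regular sequence in $R_\pp$ by Lemma \ref{lem:squares}, i). Therefore $\theta',\ell_1,\ldots,\ell_d$ is a regular sequence in $P_Q$. Permuting it, we find that $\theta'$ is regular in $P_Q/(\ell_1,\ldots,\ell_d)=B_Q$.
\end{proof}

When the first parameters form a regular sequence, the upper left corner of the triangular matrix $(T_{kj})$ can be filled in. For $1\leq c\leq d$, let $\zb$ be the sequence of new variables $T_{kj}$ with $1\leq k<j\leq c$, and set
$$\ell_k^{+}=\sum_{j=1}^{\max\{k,c\}}T_{kj}y_j,\qquad B_c=P[\zb]/(\ell_1^+,\ldots,\ell_d^+).$$
The total number of variables is $N_c=N+\binom{c}{2}$, and $B_1=B$.

\begin{prop}\label{prop:block}
If $y_1,\ldots,y_{c-1}$ is a regular sequence, then $B_c$ is Cohen--Macaulay of dimension $N_c$.
\end{prop}
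\begin{proof}
Since $B_c/(\zb)=B$, it suffices to prove that $\zb$ is regular in $(B_c)_\MM$. By Theorem \ref{thm:generic} and Lemma \ref{lem:EHV}, this can be checked at each minimal prime $Q$ of $B$. We use the same letter for the preimages of $Q$ in $P$, $P[\zb]$ and $B_c$.

Let $i\in\{0,\ldots,c\}$ be the largest integer such that $y_1,\ldots,y_i\in Q$. The ring $B/(y_1,\ldots,y_i)$ is a polynomial ring in $T_{11},\ldots,T_{ii}$ over a subring, and $Q$ gives one of its minimal primes. Hence $T_{11},\ldots,T_{ii}\notin Q$.

If $i=c$, the determinant of $(T_{kj})_{k,j\leq c}$ is not in $Q$, because it is congruent to $T_{11}\cdots T_{cc}$ modulo $\zb$. So $(\ell_1^+,\ldots,\ell_c^+)=(y_1,\ldots,y_c)$ in $P[\zb]_Q$. As $\ell_k^+=\ell_k$ for $k>c$, the ring $(B_c)_Q$ is a localization of the polynomial ring $(B/(y_1,\ldots,y_c))[\zb]$, and $\zb$ is regular in it.

If $i<c$, then $y_{i+1}\notin Q$. Over $R_{y_{i+1}}$, the forms $\ell_{i+1},\ldots,\ell_d$ can be used as variables in place of $T_{i+1,i+1},\ldots,T_{d,i+1}$. Since $y_1,\ldots,y_i$ is regular in $R$, the sequence $y_1,\ldots,y_i,\ell_{i+1},\ldots,\ell_d$ is regular in $P_Q$. It generates the same ideal as $\ell_1,\ldots,\ell_d$, because $T_{11},\ldots,T_{ii}$ are units. Therefore $\zb,\ell_1^+,\ldots,\ell_d^+$ is regular in $P[\zb]_Q$, and we conclude by permuting this sequence.
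\end{proof}

\section{Staircase matrices and torsion of the symmetric algebra}\label{sec:torsion}

In this section $c$ is an integer such that $1\leq c\leq d$ and $y_1,\ldots,y_{c-1}$ is a regular sequence. The value $c=1$ is always allowed.

\begin{definition}
A matrix over $R$, with columns indexed by a subset of $\{1,\ldots,d\}$, is a \emph{$c$-staircase matrix} if the entries of the column of index $k$ belong to $(y_1,\ldots,y_{\max\{k,c\}})$ for all $k$.
\end{definition}

For these matrices, Cohen--Macaulayness follows from a dimension count.

\begin{prop}\label{prop:special}
Let $\Phi$ be a $c$-staircase matrix with $n$ rows and with columns indexed by $1,\ldots,d$. If $\dim\Sym(\coker\Phi)\leq n$, then $\Sym(\coker\Phi)$ is Cohen--Macaulay of dimension $n$.
\end{prop}
\begin{proof}
The linear form attached to the $k$-th column can be written as $\sum_{j\leq\max\{k,c\}}L_{kj}y_j$, where the $L_{kj}$ are linear forms in $R[U_1,\ldots,U_n]$. Hence
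$$\Sym(\coker\Phi)=B_c[U_1,\ldots,U_n]/(T_{kj}-L_{kj}).$$
By Proposition \ref{prop:block}, $B_c[U]$ is Cohen--Macaulay of dimension $N_c+n$. By hypothesis, the $N_c$ homogeneous elements $T_{kj}-L_{kj}$ are part of a system of parameters of $B_c[U]_\MM$. So they form a regular sequence there.
\end{proof}

To reach Rees algebras, we drop the first column and divide by the $y_1$-torsion.

\begin{prop}\label{prop:torsion}
Let $\Psi$ be a $c$-staircase matrix with $n$ rows and with columns indexed by $2,\ldots,d$. Set $A=\Sym(\coker\Psi)$ and $A^*=A/(0:_Ay_1)$. If $\dim A/y_1A\leq n$, then $A^*$ is Cohen--Macaulay of dimension $n+1$ and $y_1$ is a nonzerodivisor in $A^*$.
\end{prop}
\begin{proof}
Let $W$ be a new variable and consider
$$\widetilde{A}=A[W]/(y_1W)=\Sym\big(\coker\Psi\oplus R/(y_1)\big).$$
The module on the right is presented by a $c$-staircase matrix with $n+1$ rows, whose first column corresponds to $y_1W$. Every prime of $\widetilde{A}$ contains $W$ or $y_1$, and both $A$ and $(A/y_1A)[W]$ have dimension at most $n+1$. By Proposition \ref{prop:special}, $\widetilde{A}$ is Cohen--Macaulay of dimension $n+1$.

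Since $\widetilde{A}_W=(A/y_1A)[W,W^{-1}]$, the ring $A/y_1A$ is Cohen--Macaulay. It is the quotient of $R[U_1,\ldots,U_n]$ by $d$ homogeneous elements of $\MM$, so its dimension is exactly $n$. Now $y_1\widetilde{A}=y_1A\simeq A^*$, which gives an exact sequence of $\widetilde{A}$-modules
$$0\rightarrow A^*\rightarrow\widetilde{A}\rightarrow (A/y_1A)[W]\rightarrow 0.$$
The last two terms have depth $n+1$ at $\MM$, and $A^*\neq 0$ because $y_1\neq 0$. Hence $\depth A^*_\MM\geq n+1\geq\dim A^*$, which proves the first claim. Finally $\dim A^*/y_1A^*\leq n$, so $y_1$ lies in no associated prime of the Cohen--Macaulay graded ring $A^*$.
\end{proof}

\section{Determinantal ideals}\label{sec:det}

It remains to find staircase matrices that satisfy the dimension conditions of Section \ref{sec:torsion}. Consider the Toeplitz matrices
$$\Phi=\begin{pmatrix}
y_1&y_2&\cdots&y_d\\
0&y_1&\ddots&\vdots\\
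\vdots&\ddots&\ddots&y_2\\
0&\cdots&0&y_1
\end{pmatrix},\qquad
\Psi=\begin{pmatrix}
y_2&y_3&\cdots&y_d\\
y_1&y_2&\ddots&\vdots\\
0&\ddots&\ddots&y_3\\
\vdots&\ddots&y_1&y_2\\
0&\cdots&0&y_1
\end{pmatrix}.$$
The matrix $\Phi$ has size $d\times d$, and $\Psi$ consists of its columns of index $2,\ldots,d$. Both are $1$-staircase matrices. The linear form attached to the $k$-th column is
$$\lambda_k=y_kU_1+y_{k-1}U_2+\cdots+y_1U_k.$$

\begin{lem}\label{lem:dim}
The rings $R[U]/(\lambda_1,\ldots,\lambda_d)$ and $R[U]/(y_1,\lambda_2,\ldots,\lambda_d)$ have dimension at most $d$.
\end{lem}
\begin{proof}
The second ring is a quotient of the first, since $\lambda_1=y_1U_1$. Let $Q$ be a prime containing $\lambda_1,\ldots,\lambda_d$, and let $j\in\{0,\ldots,d\}$ be the largest integer such that $y_1,\ldots,y_j\in Q$. If $j<d$, then $y_{j+1}\notin Q$, and the forms $\lambda_{j+1},\ldots,\lambda_d$ show successively that $U_1,\ldots,U_{d-j}\in Q$. In all cases $R[U]/Q$ is a quotient of a polynomial ring in $j$ variables over $R/(y_1,\ldots,y_j)$. This polynomial ring has dimension $d$.
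\end{proof}

We denote by $\Phi'$ the $(d+1)\times d$ matrix obtained by placing the row $(y_2,0,\ldots,0)$ on top of $\Phi$. For $d\geq 2$, let $I$ and $J$ be the ideals of maximal minors of $\Psi$ and $\Phi'$ respectively.

\begin{thm}\label{thm:main}
Let $\yb$ be a p-standard system of parameters of $R$, with $d\geq 1$.
\begin{itemize}
\item[i)] The algebra $\Sym(\coker\Phi)$ is Cohen--Macaulay of dimension $d$. If $y_1$ is a nonzerodivisor, then $\coker\Phi$ has projective dimension one.
\item[ii)] If $d\geq 2$ and $y_1$ is a nonzerodivisor, then $R[It]$ is Cohen--Macaulay.
\item[iii)] If $d\geq 2$ and $y_1,y_2$ is a regular sequence, then $I$ and $J$ are perfect of grade two and $\Sym(J)$ is Cohen--Macaulay.
\end{itemize}
\end{thm}
\begin{proof}
The first claim in i) follows from Lemma \ref{lem:dim} and Proposition \ref{prop:special}. The second one holds because $\det\Phi=y_1^d$ and the entries of $\Phi$ lie in $\mm$.

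To prove ii), set $A=\Sym(\coker\Psi)$. By Lemma \ref{lem:dim} and Proposition \ref{prop:torsion}, $A^*$ is Cohen--Macaulay and $y_1$ is a nonzerodivisor in it. Since $y_1$ is also a nonzerodivisor in $R[It]$, the map \eqref{eq:pi} induces a surjection $A^*\rightarrow R[It]$. As $\Delta_1=\pm y_1^{d-1}$, this surjection becomes an isomorphism after inverting $y_1$. So it is an isomorphism.

We turn to iii). Deleting the first row of $\Psi$ gives the minor $y_1^{d-1}$, and deleting the last row gives a minor congruent to $y_2^{d-1}$ modulo $y_1$. The same holds for $\Phi'$, with the exponent $d$. So the radicals of $I$ and $J$ contain $y_1$ and $y_2$. By the Hilbert--Burch theorem, both ideals are perfect of grade two and $J\simeq\coker\Phi'$. Thus
$$\Sym(J)=R[U_0,U_1,\ldots,U_d]/(y_2U_0+\lambda_1,\lambda_2,\ldots,\lambda_d).$$
Its quotient by $U_0$ has dimension at most $d$ by Lemma \ref{lem:dim}, so $\dim\Sym(J)\leq d+1$. Since $\Phi'$ is a $2$-staircase matrix with $d+1$ rows, Proposition \ref{prop:special} applies with $c=2$.
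\end{proof}

\noindent{\it Proof of Theorems \ref{thm:intro1} and \ref{thm:intro2}.}
The conditions on $R$ are necessary by Proposition \ref{prop:nec}. Conversely, a quotient of a Cohen--Macaulay local ring has a p-standard system of parameters $\yb$ by (P1). If $R$ is unmixed, then the parameter $y_1$ is a nonzerodivisor and Theorem \ref{thm:main}, i) applies. If $R$ satisfies $(S_2)$ and $d\geq 2$, then $y_1,y_2$ is a regular sequence by Lemma \ref{lem:serre}, and Theorem \ref{thm:main}, ii) and iii) apply. \qed

\medskip

To obtain prime ideals we replace $\Psi$ by a generic $3$-staircase matrix. We will use the classical fact that, over a Noetherian domain, the maximal minors of a $d\times(d-1)$ matrix of indeterminates generate a prime ideal of grade two \cite[Chapter 2]{BV}.

\medskip

\noindent{\it Proof of Theorem \ref{thm:intro3}.}
If $R(Z)$ has a prime ideal as in the statement, then it satisfies $(S_3)$ by Proposition \ref{prop:nec}, and so does $R$ by faithful flatness.

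Conversely, assume $(S_3)$ and choose $\yb$ by (P1). By Lemma \ref{lem:serre}, $y_1,y_2,y_3$ is a regular sequence. Let $Z$ be the set of indeterminates $Z_{ikj}$ with $1\leq i\leq d$, $2\leq k\leq d$ and $1\leq j\leq\max\{k,3\}$. Set $R'=R(Z)$. In this ring $\yb$ is still p-standard and $y_1,y_2,y_3$ is still regular. Let $X$ be the $3$-staircase matrix with entries
$$X_{ik}=\sum_jZ_{ikj}y_j.$$
Let $I'\subset R'$ be its ideal of maximal minors and set $A=\Sym_{R'}(\coker X)$. For $j=1,2,3$ we have
\begin{equation}\label{eq:chart}
R_{y_j}[Z]=\Lambda_j[X],\qquad \Lambda_j=R_{y_j}[Z_{ikj'} : j'\neq j],
\end{equation}
and the entries of $X$ are indeterminates over the domain $\Lambda_j$.

We first show that $I'$ is a perfect prime ideal. Let $\pp\supset I'$ be a prime. If $\pp$ contains $y_1,y_2,y_3$, then $\depth R'_\pp\geq 3$. Otherwise $\depth R'_\pp\geq 2$ by \eqref{eq:chart}. So $I'$ is perfect of grade two by the Hilbert--Burch theorem. If $\pp\in\Ass R'/I'$, then $\depth R'_\pp=2$, so $y_j\notin\pp$ for some $j\leq 3$. By \eqref{eq:chart}, $\pp$ then corresponds to the prime ideal of maximal minors in $\Lambda_j[X]$. This ideal meets $\Lambda_j$ in zero, so $y_1\notin\pp$. Therefore $R'/I'$ embeds in $(R'/I')_{y_1}$, which is a domain by \eqref{eq:chart}.

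Next we check that $\dim A/y_1A\leq d$. Let $D$ be the quotient of $R[Z][U_1,\ldots,U_d]$ by $y_1$ and the $d-1$ forms $\sum_iX_{ik}U_i$, and let $s$ be the cardinality of $Z$. Put $\zeta_{ikj}=1$ if $i+j=k+1$, and $\zeta_{ikj}=0$ otherwise. The substitution $Z=\zeta$ turns $X$ into $\Psi$, so $\dim D/(Z-\zeta)\leq d$ by Lemma \ref{lem:dim}. Hence the maximal ideal $\mathfrak{N}=(\mm,U,Z-\zeta)$ of $D$ has height at most $d+s$. It contains the prime $\mathfrak{P}=(\mm,U)$, and $\mathfrak{N}/\mathfrak{P}$ has height $s$ in $D/\mathfrak{P}=(R/\mm)[Z]$. It follows that $D_\mathfrak{P}=(A/y_1A)_\MM$ has dimension at most $d$.

By Proposition \ref{prop:torsion}, applied over $R'$ with $c=3$, the ring $A^*$ is Cohen--Macaulay and $y_1$ is a nonzerodivisor in it. It remains to show that the surjection $A^*\rightarrow R'[I't]$ induced by \eqref{eq:pi} is injective. Let $Q$ be an associated prime of $A^*$. It is minimal and does not contain $y_1$. Now $A^*_{y_1}=A_{y_1}$ is a localization of
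$$G=\Lambda_1[X,U]\Big/\Big(\sum_iX_{ik}U_i : 2\leq k\leq d\Big),$$
so $Q$ corresponds to a minimal prime of $G$. There are $d-1$ equations and $(U)$ has height $d$, so $U_i\notin Q$ for some $i$ by Krull's height theorem. In $G_{U_i}$ the equations eliminate the $i$-th row of $X$. Thus $G_{U_i}$ is a polynomial ring over $\Lambda_1[U,U_i^{-1}]$ in the entries of the other rows. In particular it is a domain, and the minor $\Delta_i$ of $X$ is nonzero in it. Hence $\Delta_i\notin Q$, and the kernel of $A^*\rightarrow R'[I't]$ vanishes at $Q$ by Section \ref{subsec:sym}. As this holds for all associated primes of $A^*$, the kernel is zero. \qed

\medskip

We now compare these results with the earlier ones mentioned in Section \ref{sec:intro}, and then give some examples.

\medskip

\paragraph{\it Arithmetic Macaulayfication}
By Theorem \ref{thm:main}, i), a local ring with a p-standard system of parameters is a retract of a Cohen--Macaulay ring of the same dimension. By ii), if it is unmixed and $d\geq 2$, then it has a Cohen--Macaulay Rees algebra. We thus recover the local existence results of \cite{Kaw02} and \cite{CC17} for such rings, with an ideal generated by $d$ elements. For $d=2$ this ideal is the parameter ideal $(y_1,y_2)$, as in \cite{GS80}.

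\medskip

\paragraph{\it Torsion-free symmetric algebras}
In projective dimension one, the torsion of the symmetric algebra cannot be avoided, in accordance with \cite{Avr81}. Indeed, let $E$ be the cokernel of an injective matrix and assume that $\Sym(E)$ is torsion-free over $R$. Each associated prime of $\Sym(E)$ then contracts into some $\pp\in\Ass R$, and the matrix is split injective over $R_\pp$. By Lemma \ref{lem:EHV}, the equations of $\Sym(E)$ form a regular sequence in $R[U]_\MM$. So $\Sym(E)$ is Cohen--Macaulay only if $R$ is. We do not know whether descent holds for torsion-free symmetric algebras of modules of arbitrary finite projective dimension.

\begin{ex}
Let $\Bbbk$ be a field of characteristic different from $3$, and let $C\subset\PP^2$ be the cubic $x_0^3+x_1^3+x_2^3=0$. Let $R$ be the local ring at the vertex of the cone over the Segre embedding of $C\times\PP^1$, with coordinates $u,v$ on $\PP^1$. It is a normal domain of dimension three with an isolated singularity. The K\"unneth formula gives $H^2_\mm(R)=\Bbbk$, so $R$ is not Cohen--Macaulay.

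For any system of parameters, $y_1,y_2$ is a regular sequence. Hence each of the rings $R$, $R/(y_1)$ and $R/(y_1,y_2)$ has exactly one nonzero local cohomology module below its dimension, and this module is $\Bbbk$. So every system of parameters is p-standard, and we may take
$$y_1=x_0u,\qquad y_2=x_1v,\qquad y_3=x_0v+x_1u.$$
By Theorem \ref{thm:main}, the ideal $I=(y_1^2,\,y_1y_2,\,y_2^2-y_1y_3)$ has the free resolution
$$0\rightarrow R^2\xrightarrow{\left(\begin{smallmatrix}y_2&y_3\\ y_1&y_2\\ 0&y_1\end{smallmatrix}\right)}R^3\rightarrow I\rightarrow 0,$$
and $R[It]$ is a Cohen--Macaulay domain of dimension four.

The torsion of $\Sym(I)$ can be computed here. By Lemma \ref{lem:dim}, the ideal $(y_1,\lambda_2,\lambda_3)$ of $R[U]$ has height three, so its generators form a regular sequence locally over the punctured spectrum of $R$. The torsion is therefore $H^0_\mm(\Sym(I))$. Moreover, as $R[U]$ is normal, the Koszul complex of $\lambda_2,\lambda_3$ resolves $\Sym(I)$. Taking its local cohomology, as is done for approximation complexes in \cite[Section 3]{BC20}, we get
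$$H^0_\mm(\Sym(I))\simeq\ker\big(H^2_\mm(R)[U](-2)\rightarrow H^2_\mm(R)[U](-1)^2\big)=\Bbbk[U](-2).$$
So $R[It]$ is defined by the two linear forms $\lambda_2,\lambda_3$ and one quadric.
\end{ex}

\begin{ex}
Let $R$ be the local ring at the vertex of the cone over a projectively normal abelian variety of dimension $d-1\geq 2$. It is normal, of dimension $d$ and depth two. By Theorem \ref{thm:intro1}, it has an ideal of projective dimension one with Cohen--Macaulay Rees algebra. So the existence of such an ideal gives no bound on $\dim R-\depth R$.
\end{ex}

\begin{ex}
Let $Y\subset\PP^3$ be a smooth quartic surface over $\Bbbk$, and let $R$ be the local ring at the vertex of the cone over the Segre embedding of $Y\times\PP^1$. It is an isolated singularity of dimension four, with $H^i_\mm(R)=0$ for $i\leq 2$ and $H^3_\mm(R)=\Bbbk$. So $R$ satisfies $(S_3)$ and is not Cohen--Macaulay. By Theorem \ref{thm:intro3}, the normal non-Cohen--Macaulay domain $R(Z)$ has a perfect prime ideal of grade two whose Rees algebra is Cohen--Macaulay.
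\end{ex}

\end{document}
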